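\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\title{Existence of Cyclic $q$-Analogs of Steiner Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\GL}{GL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\dS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
A $q$-Steiner system $\dS_q[2,k,n]$ is a family of $k$-dimensional subspaces
of $\F_q^n$ that covers every $2$-dimensional subspace exactly once. It is
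cyclic if it is invariant under a Singer subgroup of $\GL(n,q)$. The only
nontrivial cyclic examples known so far have parameters $\dS_2[2,3,13]$.
We prove that a cyclic $\dS_q[2,k,n]$ exists for every prime power $q$, every
$k\geq3$, and every $n\geq20kq^{4k}$ that satisfies the necessary divisibility
conditions. If $n$ is prime, the system can be made invariant under the whole
normalizer of the Singer subgroup. For $t=2$, this strengthens the existence
theorem of Keevash, Sah, and Sawhney by prescribing a point-transitive group and
by giving an explicit bound on $n$, polynomial in $q$. It also proves a
conjecture of Etzion and Vardy for all but finitely many dimensions.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}

Let $\F_q^n$ be the $n$-dimensional vector space over the field with $q$
elements. A \emph{$q$-Steiner system} $\dS_q[t,k,n]$ is a family of
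$k$-subspaces of $\F_q^n$ such that every $t$-subspace lies in precisely one
of them. We call it \emph{nontrivial} if $2\leq t<k<n$. Identify $\F_q^n$ with
the field $\F_{q^n}$. Multiplication by a primitive element $\al$ generates a
\emph{Singer subgroup} $C_\al$ of $\GL(n,q)$, and the normalizer $A_\al$ of
$C_\al$ consists of the maps $y\mapsto\lambda y^{q^j}$ with $\lambda\neq0$.
A $q$-Steiner system that is invariant under $C_\al$ is said to be
\emph{cyclic}.

Designs over finite fields go back to Cameron~\cite{Cam} and
Delsarte~\cite{Del76}. For about forty years no nontrivial $q$-Steiner system
was known, and Metsch~\cite{Met} conjectured that there are none. Braun, Etzion,
\"Osterg{\aa}rd, Vardy, and Wassermann~\cite{BEOVW} refuted this by finding, with
a computer, systems $\dS_2[2,3,13]$ invariant under $A_\al$. They conjectured
that $\dS_2[2,3,n]$ exists for every prime $n\geq13$ with $n\equiv1\pmod 6$.
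Etzion and Vardy~\cite[Conjecture~1]{EV12} had stated a stronger form of this
conjecture, in which the system is required to admit $A_\al$.
Buratti, Naki\'c, and Wassermann~\cite[Section~6]{BNW} showed that an
$\dS_q[2,k,n]$ can exist only if
\begin{equation}\label{adm}
n\equiv1\ \text{ or }\ k\pmod{k(k-1)},
\end{equation}
and proposed to look for cyclic systems with these parameters.

The strongest existence result to date is due to Keevash, Sah, and
Sawhney~\cite{KSS}: for fixed $q$, $t$, and $k$, an $\dS_q[t,k,n]$ exists for all
sufficiently large $n$ that satisfy the divisibility conditions. Their theorem
states no value for the threshold, and it prescribes no automorphisms. To our
knowledge, $\dS_2[2,3,13]$ has remained the only parameter set for which a
nontrivial cyclic system is known. For ordinary Steiner systems too, existence
with a prescribed semiregular group is open in general; see Chee~\cite{Chee},
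who treats the approximate version.

We prove the following theorem.

\begin{theorem}\label{main}
Let $q$ be a prime power, let $k\geq3$, and let $n\geq20kq^{4k}$
satisfy~\eqref{adm}. Then there is a $q$-Steiner system $\dS_q[2,k,n]$ invariant
under the Singer subgroup $C_\al$. If $n$ is prime, there is one invariant under
the normalizer $A_\al$. In both cases, there are at least $2^{q^{0.99n}}$
pairwise nonisomorphic systems with the stated property.
\end{theorem}

Thus, above an explicit bound, a cyclic system exists whenever the divisibility
conditions allow any system at all. For $q=2$ and $k=3$, Theorem~\ref{main}
proves the Etzion--Vardy conjecture for all primes $n\equiv 1\pmod 6$ beyond
$245\,760$. We do not settle the smaller primes, and we do not treat $t\geq3$.

As in~\cite{BEOVW}, we start from the exact cover problem given by the
Kramer--Mesner method~\cite{KM}. We solve it by absorption, following the plan
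of Delcourt and Postle~\cite{DP} as simplified by Keevash~\cite{Kee}: set aside a
random reserve, build an absorber for it, cover nearly everything else, and push
what is left into the reserve. Several tools are adapted from those papers and
from~\cite{KSS}, and are credited where they appear. Three steps are specific to
our setting. We show that a bounded configuration of subspaces can be placed in
$\F_{q^n}$ so that its $2$-subspaces fall into distinct orbits. We show that the
Kramer--Mesner system has an integral solution. Finally, we build the absorber
from a chain of counters at each orbit, which removes the need to control how
often any one orbit is used. The proof does not rely on~\cite{KSS} or on any
computation.

Among the consequences are infinite families of difference families whose base
blocks are subspaces, of optimal cyclic subspace codes, and of doubly transitive
Steiner systems $S(3,2^k,2^n)$.

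Section~\ref{sec:orbits} describes the orbits and sets up the exact cover
problem. Section~\ref{sec:lattice} solves this problem over the integers.
The absorber is built in Section~\ref{sec:absorb}, and Theorem~\ref{main} is
proved in Section~\ref{sec:solve}. Section~\ref{sec:related} derives the
consequences, and Section~\ref{sec:open} lists some open problems.

%======================================================================
\section{Orbits of the Singer subgroup and its normalizer}\label{sec:orbits}

From now on $q$, $k$, and $n$ are as in Theorem~\ref{main}, and $F=\F_{q^n}$.
The group $A$ is either $C_\al$ or $A_\al$, the latter only when $n$ is prime.
Let $s\in\{1,n\}$ be the index of $C_\al$ in $A$. Subspaces are always taken over
$\F_q$. Those of dimension $1$, $2$, $3$, and $k$ are called \emph{points},
\emph{lines}, \emph{planes}, and \emph{blocks}. We write $[j]=(q^j-1)/(q-1)$, and
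$\G{i}{j}$ for the Gaussian coefficient. Recall that
$\gcd([i],[j])=[\gcd(i,j)]$. Put
\begin{gather*}
Q=q^k,\qquad r=\G{k}{2},\qquad N=q^{2k-3}[k-1]\,r,\\
m=Q^4/2,\qquad \delta=Q^{-36},\qquad M=\frac{q^n}{s(q^3-q)}.
\end{gather*}
The following estimates are used throughout. Since $q\geq2$ and $k\geq3$,
\begin{equation}\label{small}
Q\geq8,\qquad 7\leq r\leq Q^2/6,\qquad \G{k+2}{2}\leq Q^3/3,\qquad N\leq Q^5/96.
\end{equation}
Since $n\geq40km$, we have $\delta^m\geq q^{-0.9n}$ and
\begin{equation}\label{large}
nQ^{100}\leq q^{n/100},\qquad M\geq Q^{99}q^{0.99n},\qquad
M\delta^m\geq Q^{99}q^{0.09n}.
\end{equation}

An $A$-orbit of lines is called a \emph{class}, and $X$ is the set of classes.
If $k\nmid n$, let $X_0=X$. If $k\mid n$, then $A=C_\al$ and the blocks
$\lambda\F_{q^k}$, $\lambda\neq0$, form an $A$-invariant spread. In this case let
$X_0$ consist of the classes whose lines lie in no member of this spread.

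\begin{lemma}\label{lem:orbits}
\leavevmode
\begin{enumerate}
\item A class contains the line $\langle1,\theta\rangle$ for at most $s(q^3-q)$
elements $\theta\in F$.
\item A line whose class is in $X_0$ has stabilizer $\F_q^*$ in $A$. Hence every
class in $X_0$ consists of $s[n]$ lines.
\item We have $|X_0|\leq M$ and $|X\setminus X_0|\leq r$, and $r$ divides $|X_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\langle1,\theta'\rangle=\lambda\langle1,\theta\rangle$, then
$\theta'=(a\theta+b)/(c\theta+d)$ for an invertible matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $\F_q$.
There are $q^3-q$ such transformations, and the field automorphisms contribute a
factor of at most $s$. This proves (1).

Suppose that $\lambda\ell=\ell$ for a line $\ell$ and some $\lambda\notin\F_q$.
Then $\ell$ is a multiple of $\F_{q^2}$, so $n$ is even. By~\eqref{adm}, $k$ is
even and divides $n$, so $\ell$ lies in a member of the spread. This proves (2)
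for $C_\al$. Now let $n$ be prime, and suppose that $g\colon y\mapsto\lambda
y^\tau$ fixes $\ell=\langle u,v\rangle$, where $\tau$ is a nontrivial
automorphism of $F$ over $\F_q$. Then $g^n$ lies in $C_\al$ and fixes $\ell$, so
it is in $\F_q^*$. As $n>q+1$, the map $g$ fixes every point of $\ell$, and so acts
on $\ell$ as a scalar. Hence $(v/u)^\tau=v/u$, which forces $v/u\in\F_q$. This
contradiction proves (2).

There are $[n][n-1]/[2]$ lines, and $r=[k][k-1]/[2]$. By (2), we have
$|X_0|=[n-1]/(s[2])$ if $k\nmid n$, and $|X_0|=q^{k-1}[n-k]/[2]$ if $k\mid n$.
Both numbers are at most $M$. By~\eqref{adm}, $[k][k-1]$ divides $[n-1]$ in the
first case and $[n-k]$ in the second. Since $s$ is $1$ or a prime larger than
$r$, it follows that $r$ divides $|X_0|$. Each class outside $X_0$ contains one of
the $r$ lines of $\F_{q^k}$.
\end{proof}

We identify a class with the corresponding unit vector of $\Z^X$, and a subset of
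$X$ with its characteristic vector. For a block $B$, let $\partial B\in\Z^X$ be
the sum of the classes of the $r$ lines of $B$. This vector depends only on the
orbit of $B$; up to scaling, it is the column of the Kramer--Mesner matrix
indexed by that orbit. An \emph{exact cover} of a set $Y\subseteq X$ is an
expression $Y=\partial B_1+\dots+\partial B_j$ with $j\geq0$. If one exists, we
call $Y$ \emph{coverable}. A disjoint union of coverable sets is coverable.

\begin{lemma}\label{lem:design}
If $X_0=\partial B_1+\dots+\partial B_j$, then the $A$-orbits of $B_1,\dots,B_j$,
together with the spread when $k\mid n$, form an $\dS_q[2,k,n]$.
\end{lemma}

\begin{proof}
A line whose class is outside $X_0$ lies in one member of the spread and in no
other chosen block. Let $\ell$ be a line whose class is in $X_0$. There is just
one pair $(i,\ell')$ such that $\ell'\subseteq B_i$ is in the class of $\ell$.
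A chosen block containing $\ell$ is therefore of the form $gB_i$ with
$g\ell'=\ell$. Such a $g$ exists, and by Lemma~\ref{lem:orbits} it is unique up to
a factor in $\F_q^*$.
\end{proof}

The next lemma lets us transfer configurations of subspaces to the set of
classes.

\begin{lemma}\label{lem:generic}
Let $U$ be a subspace of $F$, and let $E=U\oplus V$ be an abstract vector space of
dimension at most $4k$. Let $\Sigma$ be a set of at most $m$ lines of $E$, none
contained in $U$. Choose uniformly at random a linear map $\iota\colon E\to F$
that is the identity on $U$.
\begin{enumerate}
\item For $\ell\in\Sigma$ and $x\in X$, the probability that $\iota(\ell)$ is a
line of class $x$ is at most $1/M$.
\item With probability at least $1-q^{-n/3}$, the map $\iota$ is injective and
sends the lines of $\Sigma$ to distinct classes.
\end{enumerate}
In particular, if $Z\subseteq X$ and $|Z|\leq M/Q^4$, then some injective $\iota$
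sends the lines of $\Sigma$ to distinct classes outside $Z$.
\end{lemma}

\begin{proof}
Choose a basis $u_1,u_2$ of $\ell$ such that the $V$-component of $u_2$ is not a
multiple of that of $u_1$. Then $\iota(u_2)$ is uniform in $F$ and independent of
$\iota(u_1)$. Given $\iota(u_1)\neq0$, the quotient $\iota(u_2)/\iota(u_1)$ is thus
uniform, and (1) follows from Lemma~\ref{lem:orbits}.

The probability that $\iota$ is not injective is at most $q^{4k-n}$.
Let $\xi_1,\dots,\xi_d$ be the images of a basis of $V$. We regard the elements of
$E$ as polynomials of degree at most one in $F[\xi_1,\dots,\xi_d]$, whose linear
parts have coefficients in $\F_q$. Two basis vectors of a line in $\Sigma$ are not
both constant. They are also coprime, for otherwise they would be proportional,
with a ratio that lies in $\F_q$ by comparison of the linear parts.

Fix a basis for each line of $\Sigma$. Suppose that two distinct lines of $\Sigma$
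are sent to the same class. Then one image is carried to the other by a map
$y\mapsto\lambda y^{q^j}$ with $0\leq j\leq n/2$. So for the fixed basis $u_1,u_2$
of one line and some basis $v_1,v_2$ of the other, the polynomial
\[
u_2^{q^j}v_1-u_1^{q^j}v_2
\]
vanishes at $(\xi_1,\dots,\xi_d)$. This polynomial is not zero. If it were,
coprimality would give $v_i=\mu u_i^{q^j}$ for $i=1,2$ and some $\mu\in F^*$. The
degrees would then force $j=0$, the linear parts would force $\mu\in\F_q$, and the
two lines would coincide. By the Schwartz--Zippel lemma, the polynomial vanishes
with probability at most $(q^j+1)/q^n\leq2q^{-n/2}$. Each pair of lines gives at
most $2nq^4$ such polynomials. The total failure probability is therefore at most
$q^{4k-n}+2m^2nq^{4-n/2}$, which is less than $q^{-n/3}$ by~\eqref{large}.

The last assertion holds because $m|Z|/M+q^{-n/3}<1$.
\end{proof}

%======================================================================
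\section{The Kramer--Mesner lattice}\label{sec:lattice}

Let $\cL\subseteq\Z^X$ be the lattice generated by the vectors $\partial B$. The
\emph{length} of $z\in\cL$ is the least number of terms in an expression for $z$ as
a sum of vectors $\pm\partial B$. We first show that $\cL$ contains $N\Z^X$. This
is a $q$-analog of Wilson's local decoding~\cite{Wil}, which is also used
in~\cite{KSS}; we need explicit coefficients. For a subspace $E$, let $\Lambda(E)$
denote the formal sum of the lines of $E$.

\begin{lemma}\label{lem:decode}
There are integers $\psi(\ell,B)$, depending only on $\dim(\ell\cap B)$ and of
absolute value at most $Q^3$, such that
\[
\sum_{B\subseteq E}\psi(\ell,B)\,\Lambda(B)=N\ell
\]
whenever $\ell$ is a line in a $(k+2)$-subspace $E$. In particular, for every class
$x$, the vector $Nx$ lies in $\cL$ and has length at most $Q^6$.
\end{lemma}

\begin{proof}
A subspace of $E$ of dimension $2$, $3$, or $4$ lies in $r$, $\beta=\G{k-1}{2}$, or
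$\gamma=\G{k-2}{2}$ blocks of $E$, respectively. Note that $r-\beta=q^{k-2}[k-1]$
and $\beta-\gamma=q^{k-3}[k-2]$. For a point $P$ of $E$, let $\Lambda_P$ be the sum
of the lines of $E$ through $P$. Let $T$, $T_P$, and $T_\ell$ be the sums of
$\Lambda(B)$ over all blocks of $E$, over those containing $P$, and over those
containing $\ell$. Comparing the coefficients of each line gives
\begin{align}
T&=r\Lambda(E),\qquad T_P=\beta\Lambda(E)+q^{k-2}[k-1]\Lambda_P,\notag\\
T_\ell&=\gamma\Lambda(E)+q^{k-3}[k-2]\sum_{P\subset\ell}\Lambda_P+q^{2k-4}\ell.
\label{Tl}
\end{align}
With $u=q[k-1]\gamma-(q+1)[k-2]\beta$, it follows that
\[
N\ell=rq[k-1]\,T_\ell-r[k-2]\sum_{P\subset\ell}T_P-uT.
\]
Each of the three terms contributes at most $rQ$ in absolute value to the
coefficient of a block, and $3rQ\leq Q^3$. Finally, $E$ contains
$\G{k+2}{2}\leq Q^3$ blocks.
\end{proof}

\begin{lemma}\label{lem:integral}
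The vector $X_0$ lies in $\cL$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decode}, the group $\Z^X/\cL$ is finite. Write it as
$\Gamma_p\oplus\Gamma'$, where $p$ is the characteristic of $F$, the group
$\Gamma_p$ is a $p$-group, and $p$ does not divide $|\Gamma'|$. Let $f$ be the
projection of $\Z^X$ to one of the two summands. We must show that $f(X_0)=0$.
Write $f(\ell)$ for the value of $f$ on the class of $\ell$, and extend this
linearly to sums of lines. Then $f(\Lambda(B))=0$ for every block $B$.

Consider $\Gamma_p$ first. Summing over all blocks gives
$\G{n-2}{k-2}f(\Lambda(F))=0$, and so $f(\Lambda(F))=0$, since Gaussian
coefficients are prime to $p$. The lines with class outside $X_0$, if any, are
partitioned by the blocks of the spread, and contribute nothing. Hence
$s[n]f(X_0)=0$ by Lemma~\ref{lem:orbits}. As $s[n]$ is prime to $p$, we get
$f(X_0)=0$.

Now consider $\Gamma'$, on which multiplication by $q$ is invertible. We will show
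that $f$ takes the same value on all lines. By~\eqref{Tl}, for every
$(k+2)$-subspace $E$ there are elements $c_E$ and $g_E(P)$ of $\Gamma'$ such that
\[
f(\ell)=c_E+\sum_{P\subset\ell}g_E(P)\qquad\text{for all lines }\ell\subset E.
\]
Consequently, if $P$ and $P'$ are distinct points of a plane $\pi\subset E$, then
\begin{equation}\label{pencil}
q\bigl(g_E(P)-g_E(P')\bigr)
=\sum_{P\subset\ell\subset\pi}f(\ell)-\sum_{P'\subset\ell\subset\pi}f(\ell).
\end{equation}
Any two planes through $P$ and $P'$ lie in a common $(k+2)$-subspace. Therefore
$d(P,P')=g_E(P)-g_E(P')$ does not depend on $E$. Clearly
$d(P,P')+d(P',P'')=d(P,P'')$, and~\eqref{pencil} shows that $d$ is invariant under
$C_\al$. Identify the set of points with the group $F^*/\F_q^*$ of order $[n]$, and
put $g(P)=d(P,1)$. Then $g$ is a group homomorphism, so $[n]g=0$. Any two lines lie
in a common $(k+2)$-subspace, so there is a single constant $c$ with
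$f(\ell)=c+\sum_{P\subset\ell}g(P)$ for all lines $\ell$. Summing over the lines of
a block $B$ yields
\begin{equation}\label{blocksum}
rc+[k-1]\sum_{P\subset B}g(P)=0.
\end{equation}

Fix a point $P$ and a $(k+1)$-subspace containing both $P$ and $1$. In this
subspace, a point lies in $[k]$ blocks and two distinct points lie in $[k-1]$
blocks. Add up~\eqref{blocksum} over its blocks through $P$, and subtract the same
sum over its blocks through $1$. The result is $[k-1]q^{k-1}g(P)=0$. Since
$n\equiv1\pmod{k-1}$, the integers $[n]$ and $[k-1]$ are coprime, and so $g=0$.
Thus $f(\ell)=c$ for all $\ell$, and $rc=0$. As $r$ divides $|X_0|$, we conclude that
$f(X_0)=|X_0|c=0$.
\end{proof}

We will not need a description of $\cL$, which is far from being cut out by one
congruence. For example, if $q=2$, $k=3$, and $A=C_\al$, then the map
$\langle1,\theta\rangle\mapsto\theta+\theta^{-1}+(\theta+1)^{-1}$ into $F/\F_2$ is
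well defined on classes and vanishes on $\cL$.

%======================================================================
\section{Exchanges and absorbers}\label{sec:absorb}

Our local moves come from two cosets of a maximum rank distance
code~\cite{Del78,Gab}. They play the part of the subspace exchanges in~\cite{KSS}
and the clique exchanges in~\cite{Kee}.

\begin{lemma}\label{lem:switch}
Let $B$ and $B'$ be $k$-subspaces of a $2k$-dimensional space $E$ that intersect in
a line. There are families $\cU\ni B$ and $\cU'\ni B'$ of $k$-subspaces of $E$, and a
set of $rQ^2$ lines, such that each of the two families partitions this set of
lines. A member of $\cU$ and a member of $\cU'$ share at most one line.
\end{lemma}

\begin{proof}
Take $E=\F_Q\times\F_Q$. Let $\cU$ consist of the graphs of the maps
$y\mapsto ay+by^q$, and $\cU'$ of the graphs of the maps
$y\mapsto ay+by^q+y^{q^2}$, where $a,b\in\F_Q$. If $y_1,y_2$ are independent over
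$\F_q$, then $y_1y_2^q\neq y_2y_1^q$, so arbitrary values at $y_1$ and $y_2$
determine $a$ and $b$ uniquely. Hence each family partitions the lines that meet
$0\times\F_Q$ trivially. Two maps from different families agree on at most $q^2$
elements. For a line $\ell\subset\F_Q$, the graph of $\prod_{v\in\ell}(y-v)$ belongs
to $\cU'$ and meets $\F_Q\times0\in\cU$ in a line. Since $\GL(E)$ is transitive on
ordered pairs of $k$-subspaces that intersect in a line, we may move this pair to
$(B,B')$.
\end{proof}

A \emph{petal} at a class $x$ is a set $H$ of $r-1$ classes such that
$x+H=\partial B$ for some block $B$. If each of two blocks $B$ and $B'$ contains a
line of class $x$, an \emph{exchange set} for $(B,B',x)$ is a set $S$ of at most $m$
classes such that each of
\[
\partial B-x+S\qquad\text{and}\qquad\partial B'-x+S
\]
is a sum of vectors of the form $\partial B''$, all taken with a plus sign.

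\begin{lemma}\label{lem:exchange}
Let $Z\subseteq X$ with $|Z|\leq M/Q^4$. Then every class has a petal disjoint from
$Z$, and every triple $(B,B',x)$ as above has an exchange set disjoint from $Z$.
\end{lemma}

\begin{proof}
For the petal, apply Lemma~\ref{lem:generic} with $U$ a line of the given class,
$\dim E=k$, and $\Sigma$ the set of the other lines of $E$.

For the exchange set, replace $B'$ by a block in its orbit so that $B$ and $B'$ have
a common line $\ell$ of class $x$. Let $U=B+B'$, and form the abstract space
\[
E=U\oplus V_1\oplus V_2\oplus V_1'\oplus V_2'\oplus V_3',
\qquad \dim V_i=k-2,\quad\dim V_i'=2.
\]
Its dimension is at most $4k$. Put $B_0=B$, $B_1=\ell\oplus V_1$,
$B_2=\ell\oplus V_2$, and $B_3=B'$. For $i=1,2,3$, we have $B_{i-1}\cap B_i=\ell$, and
$E_i=(B_{i-1}+B_i)\oplus V_i'$ has dimension $2k$. Apply Lemma~\ref{lem:switch} to
$B_{i-1}$ and $B_i$ in $E_i$. Let $\Sigma_i$ be the set of lines it covers that lie in
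neither $B_{i-1}$ nor $B_i$, and let $\Pi_j$ be the set of lines of $B_j$ other than
$\ell$. Deleting $B_i$ from one family and $B_{i-1}$ from the other, we see that both
$\Pi_{i-1}\cup\Sigma_i$ and $\Pi_i\cup\Sigma_i$ are partitioned by $k$-subspaces.

We have $E_1\cap E_2=B_1$, $E_2\cap E_3=B_2$, and $E_1\cap E_3\subseteq U$, while
$E_1,E_2,E_3$ meet $U$ in $B_0,\ell,B_3$, respectively. So the five sets in
\[
\Sigma=\Pi_1\cup\Pi_2\cup\Sigma_1\cup\Sigma_2\cup\Sigma_3
\]
are disjoint and contain no line of $U$, and $|\Sigma|\leq3rQ^2\leq m$. The three
partitions of the sets $\Pi_{i-1}\cup\Sigma_i$ together partition $\Pi_0\cup\Sigma$.
Those of the sets $\Pi_i\cup\Sigma_i$ together partition $\Pi_3\cup\Sigma$. By
Lemma~\ref{lem:generic}, we can embed $E$ in $F$, fixing $U$, so that the lines of
$\Sigma$ fall into distinct classes outside $Z$. These classes form the set $S$.
\end{proof}

For a multiset $\cP$ of blocks, let $\partial\cP=\sum_{B\in\cP}\partial B$. Suppose that
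a class $x$ occurs in both $\partial\cP$ and $\partial\cN$. Pick $B\in\cP$ and
$B'\in\cN$ that contain lines of class $x$, and an exchange set $S$ for $(B,B',x)$.
Replace $B$ and $B'$ by the blocks in the two sums provided by $S$. This adds $S-x$ to
both $\partial\cP$ and $\partial\cN$, and so preserves their difference. We call this
operation \emph{eliminating} $x$.

\begin{lemma}\label{lem:private}
Let $Y\subseteq X$ lie in $\cL$ and have length at most $Q^7$, and let $Z\subseteq X$
with $|Z|\leq M/Q^5$. There is a set $S$ of at most $Q^{13}/12$ classes, disjoint from
$Y\cup Z$, such that both $S$ and $S\cup Y$ are coverable.
\end{lemma}

\begin{proof}
Write $Y=\partial\cP-\partial\cN$ with $|\cP|+|\cN|\leq Q^7$. We maintain a set $S$ and
a nonnegative vector $z$ such that
\[
\partial\cN=S+z\qquad\text{and}\qquad\partial\cP=Y+S+z,
\]
starting with $S=\varnothing$. As long as some coordinate $z(x)$ is positive,
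eliminate $x$ using an exchange set disjoint from $Y\cup Z\cup S$. Add this set to $S$
and subtract $x$ from $z$. We reach $z=0$ after at most $rQ^7$ steps. At all times
$|S|\leq rQ^7m\leq Q^{13}/12$ and $|Y\cup Z\cup S|\leq M/Q^4$, so
Lemma~\ref{lem:exchange} applies at each step.
\end{proof}

For the rest of this section, fix a set $W\subseteq X_0$ with
$|X\setminus W|\leq M/Q^{11}$. We choose the reserve inside $W$.

\begin{lemma}\label{lem:reserve}
There is a set $R\subseteq W$ with $|R|\leq2\delta M$ such that
\begin{enumerate}
\item $R$ contains an exchange set for every triple $(B,B',x)$;
\item $R$ contains at least $\delta^{r-1}M/(2Q^8)$ pairwise disjoint petals at every
class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lceil M/Q^8\rceil$. Since $M/Q^{11}+(h-1)m\leq M/Q^4$, repeated use of
Lemma~\ref{lem:exchange} gives $h$ pairwise disjoint exchange sets in $W$ for each
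triple, and $h$ pairwise disjoint petals in $W$ at each class. Put every element of
$W$ into $R$ independently with probability $\delta$. For a given triple, (1) fails
with probability at most $\exp(-h\delta^m)$. By Chernoff's inequality, (2) fails for a
given class with probability at most $\exp(-h\delta^{r-1}/8)$, and $|R|>2\delta M$ has
probability at most $\exp(-\delta M/3)$. By~\eqref{large}, each of these bounds is at
most $\exp(-q^{0.09n})$. There are fewer than $q^{4kn}$ events in all, so with positive
probability none of them occurs.
\end{proof}

Fix such a set $R$. The idea of choosing generators greedily modulo $N$, used in the
next proof, is taken from~\cite{KSS,Kee}.

\begin{lemma}\label{lem:generate}
There are blocks $B_1,\dots,B_J$, with $J\leq2Q|R|$ and with every $\partial B_j$
supported on $R$, such that each vector of $\cL$ supported on $R$ is congruent modulo
$N$ to $\sum_jc_j\partial B_j$ for some integers $0\leq c_j<N$.
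\end{lemma}

\begin{proof}
Let $z=\partial\cP-\partial\cN$ be supported on $R$. A class outside $R$ occurs equally
often in $\partial\cP$ and in $\partial\cN$. If it occurs at all, eliminate it using an
exchange set contained in $R$. This lowers the sum of the coordinates of $\partial\cP$
outside $R$. Repeating the step, we express $z$ as an integer combination of vectors
$\partial B$ supported on $R$.

Now list such vectors one by one, each time taking one that is not in the subgroup of
$(\Z/N\Z)^R$ generated by the earlier ones. The subgroup at least doubles at each step.
The list thus ends after at most $|R|\log_2N\leq2Q|R|$ steps.
\end{proof}

We can now absorb every admissible subset of $R$ with one fixed set, called an
omni-absorber in~\cite{DP}. As in~\cite{DP} and in Montgomery's method~\cite{Mon}, we
first build a flexible system of small pieces and then give each piece an absorber of
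its own. A single class may occur in very many of the blocks $B_j$. To keep the number
of pieces proportional to $|R|$, we add up the contributions of these blocks one at a
time, modulo $N$.

\begin{lemma}\label{lem:absorber}
There is a set $\Omega\subseteq W\setminus R$ with $|\Omega|\leq M/(2Q^{10})$ such that
$\Omega\cup L$ is coverable for every set $L\subseteq R$ that lies in $\cL$.
\end{lemma}

\begin{proof}
For $x\in R$, consider the pairs $(j,\ell)$ such that $\ell$ is a line of class $x$ in
$B_j$. Number them from $1$ to $d(x)$, and let $j(x,i)$ be the first entry of the $i$th
pair. Then $\sum_xd(x)=rJ\leq Q^3|R|/3$.

A \emph{bank} at $x$ is an ordered list of $N$ petals at $x$. For a bank $K$ and
$0\leq c<N$, let $K^{\leq c}$ be the union of its first $c$ petals, and $K^{>c}$ the
union of the other $N-c$. For each $x\in R$, choose banks
\[
G_{x,1},\dots,G_{x,d(x)}\qquad\text{and}\qquad K_{x,0},\dots,K_{x,d(x)}
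\]
at $x$, so that all the petals involved are pairwise disjoint subsets of
$W\setminus R$. There are at most $Q^3|R|$ banks. Their union $\Omega_0$ has size at
most $NrQ^3|R|\leq Q^{10}|R|$, so Lemma~\ref{lem:exchange} allows this choice.

The following subsets of $\Omega_0$ are called \emph{pieces}.
\begin{enumerate}
\item[(a)] For $1\leq j\leq J$ and $0\leq c<N$, the union of the sets
$G_{x,i}^{\leq c}$ over the $r$ pairs $(x,i)$ with $j(x,i)=j$.
\item[(b)] For $x\in R$, $1\leq i\leq d(x)$, and $0\leq c,\sigma<N$, the set
\[
K_{x,i-1}^{>\sigma}\cup G_{x,i}^{>c}\cup K_{x,i}^{\leq\sigma'},
\]
where $\sigma'$ is the least nonnegative residue of $\sigma+c$ modulo $N$.
\item[(c)] For $x\in R$, the union of all the petals of $K_{x,d(x)}$.
\end{enumerate}
A petal at $x$ equals $\partial B-x$ for some block $B$. So a piece of type (a) is a sum
of $rc$ vectors $\partial B$, minus $c\,\partial B_j$. A piece of type (b) or (c)
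consists of $N$ or $2N$ petals at one class. By Lemma~\ref{lem:decode}, every piece
therefore lies in $\cL$ and has length at most $\max\{2rN,\,2N+2Q^6\}\leq Q^7$.

The number of pieces is at most $NJ+N^2rJ+|R|\leq Q^{13}|R|$. For each piece $Y$ in
turn, use Lemma~\ref{lem:private} to choose a set $S_Y\subseteq W$, disjoint from $R$,
from $\Omega_0$, and from the sets chosen earlier, such that $S_Y$ and $S_Y\cup Y$ are
both coverable. Let $\Omega$ be the union of $\Omega_0$ and all the sets $S_Y$. Then
\[
|\Omega|\leq Q^{10}|R|+Q^{26}|R|/12\leq Q^{26}|R|/4\leq M/(2Q^{10}).
\]
The same estimate shows that the set to be avoided never has more than $M/Q^{10}$
elements, so Lemma~\ref{lem:private} applies each time.

Now let $L\subseteq R$ lie in $\cL$. By Lemma~\ref{lem:generate}, there are
$0\leq c_j<N$ with $\sum_jc_j\partial B_j\equiv-L\pmod N$. For $x\in R$, let
$\sigma_{x,i}$ be the least nonnegative residue of $c_{j(x,1)}+\dots+c_{j(x,i)}$ modulo
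$N$. Then $\sigma_{x,0}=0$, and $\sigma_{x,d(x)}$ equals $N-1$ if $x\in L$ and $0$
otherwise. For each $j$, select the piece of type (a) with $c=c_j$. For each $(x,i)$,
select the piece of type (b) with $c=c_{j(x,i)}$ and $\sigma=\sigma_{x,i-1}$, so that
$\sigma'=\sigma_{x,i}$. For each $x\in R\setminus L$, select the piece of type (c).

The selected pieces are disjoint. They use every petal of every bank, except for the
last petal $H_x$ of $K_{x,d(x)}$ when $x\in L$. Thus $\Omega\cup L$ is the disjoint
union of the sets $\{x\}\cup H_x$ for $x\in L$, the sets $S_Y\cup Y$ for the selected
pieces, and the sets $S_Y$ for the other pieces. All of these are coverable.
\end{proof}

%======================================================================
\section{Solving the exact cover problem}\label{sec:solve}

It remains to cover nearly all classes outside $R\cup\Omega$. We work with hypergraphs
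that may have parallel edges, and with nonnegative weights on the edges. The
\emph{degree} of a vertex is the total weight of the edges containing it, and the
\emph{codegree} of two distinct vertices is the total weight of the edges containing
both. The first lemma adapts the regularity boosting of~\cite{GKLO,Kee,KSS}.

\begin{lemma}\label{lem:boost}
Let $X_1\subseteq X_0$ with $|X\setminus X_1|\leq M/Q^{10}$. There is a weighted
$r$-uniform hypergraph on $X_1$, each edge of which is a set of the form $\partial B$,
with all degrees equal to $1$ and all codegrees at most $4r/M$.
\end{lemma}

\begin{proof}
Call a subspace \emph{good} if its lines lie in distinct classes of $X_1$, and let
$\ell$ be a good line. Apply Lemma~\ref{lem:generic} with $U=\ell$, with
$\dim E\in\{k,k+2\}$, and with $\Sigma$ the set of the other lines of $E$. Conditioned on
$\iota$ being injective, $\iota(E)$ is uniform among the subspaces of its dimension that
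contain $\ell$. Hence the proportion $e(\ell)$ of blocks through $\ell$ that are not
good satisfies
\[
e(\ell)\leq r(Q^{-10}+1/M)+q^{-n/3}\leq Q^{-8}.
\]
In the same way, the set $\cE(\ell)$ of good $(k+2)$-subspaces through $\ell$ has at
least $\frac12\G{n-2}{k}$ members. Moreover, for a class $y$ other than that of $\ell$,
the proportion of blocks through $\ell$ that contain a line of class $y$ is at most
$2r/M$.

Let $\Delta=\G{n-2}{k-2}$ be the number of blocks through a line. For a good block $B$,
put
\[
w(B)=\frac1\Delta+\sum_{\ell\text{ good}}\ \sum_{\substack{E\in\cE(\ell)\\E\supset B}}
\frac{e(\ell)\,\psi(\ell,B)}{N\,|\cE(\ell)|}.
\]
Every block of a good subspace is good. So by Lemma~\ref{lem:decode}, the good blocks
through a good line $\ell$ have total weight $(1-e(\ell))+e(\ell)=1$. The double sum has
at most $\G{n-k}{2}Q^3/3$ terms, each of absolute value at most
$2Q^{-5}/\G{n-2}{k}$. Counting the chains $\ell\subset B\subset E$ that start at a fixed
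line gives $\Delta\G{n-k}{2}=r\G{n-2}{k}$. The double sum is thus at most
$rQ^{-2}/\Delta\leq1/\Delta$ in absolute value, and $0\leq w(B)\leq2/\Delta$.

By construction, $w$ is constant on $A$-orbits. Take one edge $\partial B$, of weight
$w(B)$, for each orbit of good blocks. By Lemma~\ref{lem:orbits}, the edges through the
class of a good line $\ell$ correspond bijectively to the good blocks through $\ell$. So
every degree is $1$, and every codegree is at most $(2/\Delta)(2r/M)\Delta=4r/M$.
\end{proof}

The second lemma is the fractional form, due to Kahn~\cite{Kahn}, of R\"odl's nibble
\cite{Rodl}. We include a proof because we need the dependence on $r$ and $\eps$.

\begin{lemma}\label{lem:nibble}
Let $0<\eps\leq1/2$. If a weighted $r$-uniform hypergraph on $v$ vertices has all degrees
equal to $1$ and all codegrees at most $\eps^{r+6}/(40r^5)$, then it has a matching that
misses at most $3\eps v$ vertices.
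\end{lemma}

\begin{proof}
Put $a=\eps/r$, $\rho=\exp(-a)$, $\kappa=\eps^6/(20r^5)$, and $\zeta=\sqrt{5r\kappa}$.
Let $|w|$ denote the total weight of a weighting $w$. We prove the following claim by
induction on $i\geq0$: if $w$ has degrees at most $1$ and codegrees at most
$\kappa\rho^{ri}$, then there is a matching, made of edges of positive weight, of size at
least
\[
\theta_i|w|-i\zeta v,\qquad\text{where }\theta_i=(1-\eps)(1-\rho^i).
\]
The claim implies the lemma. Indeed, for $i=\lceil a^{-1}\ln(1/\eps)\rceil\leq r/\eps^2$
we have $\rho^{ri}\geq\eps^r/2$, $\theta_i\geq1-2\eps$, and $ri\zeta\leq\eps$, while the
given weighting has $|w|=v/r$.

The case $i=0$ is trivial. Let $w$ satisfy the hypothesis for $i+1$, and let $d(u)$ be
the degree of a vertex $u$. Give each edge $e$ the rate $aw(e)$, and each vertex $u$ the
rate $a(1-d(u))$. Mark the edges and vertices independently, an object of rate $\mu$ being
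marked with probability $1-\exp(-\mu)$. The edges meeting a given edge $e$, including
$e$, have total rate at most $ar=\eps$. So the probability that $e$ is marked and meets no
other marked edge is at least
\[
\bigl(\exp(aw(e))-1\bigr)\exp(-\eps)\geq(1-\eps)aw(e).
\]
Such edges form a matching $\mathcal M$, of expected size at least $(1-\eps)a|w|$.

Say that a set of vertices \emph{survives} if it meets no marked edge and contains no
marked vertex. The objects that meet a given set of $j$ vertices have total rate between
$aj-a\binom j2\kappa$ and $aj$. The set thus survives with probability between $\rho^j$
and $\rho^j\exp(a\binom j2\kappa)$, and with probability exactly $\rho$ if $j=1$. Let
$w'(e)=\rho^{1-r}w(e)$ if $e$ survives, and $w'(e)=0$ otherwise. Then $w'$ has codegrees at
most $\kappa\rho^{ri}$, and $\mathbb E|w'|\geq\rho|w|$.

Condition on the survival of a vertex $u$, and let $d'$ be its degree under $w'$. Then
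$\mathbb Ed'\geq d(u)$. An ordered pair of edges $e,e'$ with $e\cap e'=\{u\}$ contributes
at most $w(e)w(e')\exp(r\kappa)$ to $\mathbb Ed'^2$. The products $w(e)w(e')$ over the
other pairs through $u$ add up to at most $r\kappa$, and each is multiplied by at most
$\rho^{2-2r}<3$. Hence $\mathbb Ed'^2\leq d(u)^2+5r\kappa$, and so
$\mathbb E(d'-d(u))^2\leq\zeta^2$. It follows that the expected excess of the $w'$-degree
of $u$ over $1$ is at most $\zeta$, with or without the conditioning.

Lower the weights at the vertices of degree more than $1$, one vertex at a time, until all
degrees are at most $1$. The resulting weighting $w''$ satisfies
$\mathbb E|w''|\geq\rho|w|-\zeta v$. Apply the induction hypothesis to $w''$, and add
$\mathcal M$ to the matching obtained. The union is a matching, of expected size at least
\[
(1-\eps)a|w|+\theta_i(\rho|w|-\zeta v)-i\zeta v\geq\theta_{i+1}|w|-(i+1)\zeta v.
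\]
This proves the claim.
\end{proof}

\begin{theorem}\label{thm:cover}
Every set $W\subseteq X_0$ that lies in $\cL$ and satisfies $|X\setminus W|\leq M/Q^{11}$
is coverable.
\end{theorem}

\begin{proof}
Take $R$ and $\Omega$ from Lemmas~\ref{lem:reserve} and~\ref{lem:absorber}, and let
$X_1=W\setminus(R\cup\Omega)$. Then $|X\setminus X_1|\leq M/Q^{10}$, so
Lemma~\ref{lem:boost} applies. Let $\eps=\delta^r$. Since $r(r+6)\leq m$, the
estimates~\eqref{small} and~\eqref{large} give $4r/M\leq\eps^{r+6}/(40r^5)$. By
Lemma~\ref{lem:nibble}, all but at most $3\delta^rM$ classes of $X_1$ form a coverable set.

For each of the remaining classes $x\in X_1$ in turn, choose a petal at $x$ that lies in
$R$ and is disjoint from the petals chosen before. This is possible by
Lemma~\ref{lem:reserve}, because the earlier petals occupy at most
$3r\delta^rM<\delta^{r-1}M/(2Q^8)$ classes. We now have a coverable set $W'$ with
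$X_1\subseteq W'\subseteq X_1\cup R$. Let $L=R\setminus W'$, so that $W=W'+\Omega+L$. The
set $\Omega$ is coverable, by Lemma~\ref{lem:absorber} applied to the empty set. Hence
$L=W-W'-\Omega$ lies in $\cL$. By Lemma~\ref{lem:absorber} again, $\Omega\cup L$ is
coverable, and therefore so is $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{lem:orbits} and~\ref{lem:integral}, Theorem~\ref{thm:cover} applies to
$W=X_0$. Lemma~\ref{lem:design} then gives an $A$-invariant $\dS_q[2,k,n]$.

To obtain many systems, let $h=\lfloor M/Q^{16}\rfloor$. Use Lemma~\ref{lem:generic} with
$U=0$ to embed the configuration of Lemma~\ref{lem:switch} into $F$ a total of $h$ times,
so that all the lines involved lie in distinct classes of $X_0$. This yields disjoint sets
$Y_1,\dots,Y_h\subseteq X_0$ of size at most $m$. Each has two exact covers, and these use
different orbits of blocks, by the last assertion of Lemma~\ref{lem:switch}.
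Theorem~\ref{thm:cover} applies to $W=X_0\setminus(Y_1\cup\dots\cup Y_h)$, so there are at
least $2^h$ distinct $A$-invariant systems. An isomorphism class, even under semilinear
maps, contains at most $q^{n^2+1}$ systems. By~\eqref{large}, we have
$2^h/q^{n^2+1}\geq2^{q^{0.99n}}$.
\end{proof}

%======================================================================
\section{Related results}\label{sec:related}

Throughout this section, $q$, $k$, and $n$ are as in Theorem~\ref{main}. First,
Theorem~\ref{thm:cover} and Lemma~\ref{lem:integral} show that a fixed proportion of the
orbits can be prescribed in advance.

\begin{corollary}
Any collection of at most $M/Q^{13}$ blocks whose lines lie in distinct classes of $X_0$
is contained in an $A$-invariant $\dS_q[2,k,n]$.
\end{corollary}

For an odd prime $n$, it follows from a theorem of Kantor~\cite{Kan} that $A_\al$ is a
maximal subgroup of $\GL(n,q)$. As observed in~\cite{BEOVW}, a nontrivial system that
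admits $A_\al$ then has no further automorphisms in $\GL(n,q)$. So for prime $n$,
Theorem~\ref{main} gives systems whose group of linear automorphisms is exactly $A_\al$.

The link between cyclic systems and difference families is explained in~\cite{BEOVW,BNW}.
If $n\equiv1\pmod{k(k-1)}$, then representatives of the $C_\al$-orbits of a cyclic system,
viewed as sets of points in $F^*/\F_q^*$, have every nonidentity element exactly once among
their quotients. This gives the first part of the next corollary. The second part holds
because the blocks of an $\dS_q[2,k,n]$ pairwise meet in at most a point, and no larger
family of blocks can do so.

\begin{corollary}
If $n\equiv1\pmod{k(k-1)}$, there is an $([n],[k],1)$ difference family in the cyclic group
$F^*/\F_q^*$ whose base blocks are subspaces. For every $n$ as in Theorem~\ref{main}, the
maximum size $\G n2/\G k2$ of a subspace code in $\F_q^n$ of constant dimension $k$ and
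minimum subspace distance $2k-2$ is attained by a cyclic code.
\end{corollary}

Finally, Etzion and Vardy~\cite{EV11} showed that an $\dS_2[2,k,n]$ yields a Steiner system
$S(3,2^k,2^n)$. Its blocks are the additive cosets of the given subspaces: three distinct
elements $u,v,w$ lie in exactly one of them, since $v-u$ and $w-u$ span a line. This system
inherits the group $A$ and is also invariant under translations.

\begin{corollary}
If $q=2$, there is a Steiner system $S(3,2^k,2^n)$ on $\F_{2^n}$ that admits the sharply
$2$-transitive group of all maps $y\mapsto ay+b$ with $a\neq0$.
\end{corollary}

%======================================================================
\section{Discussion and open problems}\label{sec:open}

The conjectures of~\cite{BEOVW,EV12} are now reduced to the primes $n\equiv1\pmod6$ with
$19\leq n<245\,760$. We have not optimized the constants, but our argument cannot be
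expected to reach $n=19$. It would also be interesting to know whether the bound on $n$ has
to grow with $q$ at all.

We used $t=2$ in an essential way. The Singer subgroup is transitive on points, and so
every set to be avoided in Section~\ref{sec:absorb} only had to be small. For $t\geq3$ such
sets would also have to be sparse around each orbit of $(t-1)$-subspaces, and
Lemma~\ref{lem:generate} gives no control of this kind. We nevertheless expect the
following to hold.

\begin{conjecture}
Fix a prime power $q$ and integers $k>t\geq3$. If $n$ is a sufficiently large prime such
that $\G{k-i}{t-i}$ divides $\G{n-i}{t-i}$ for $0\leq i<t$, then there is an
$\dS_q[t,k,n]$ invariant under $A_\al$.
\end{conjecture}

Our proof is probabilistic. An algebraic construction of an infinite family of nontrivial
$q$-Steiner systems, as asked for in~\cite{BEOVW}, is still to be found.

%======================================================================
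\end{document}
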